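\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\card}{Card}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\vm}{\mathbf m}
\newcommand{\vs}{\mathbf s}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{definition}
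\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Carleson Measures for Hardy Spaces on Siegel Domains]{Carleson Measures for Hardy Spaces on Homogeneous Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020:} Primary: 32A35; Secondary: 32M10, 42B25, 47B38.}

\begin{abstract}
We extend the Carleson--Duren embedding theorem to every homogeneous Siegel domain $D$ of Type II. If $p_D\le p<q<\infty$, then $H^p(D)$ embeds into $L^q(\mu)$ if and only if the embedding inequality holds for the powers of the Cauchy--Szeg\H o kernel, or, equivalently, $\mu$ satisfies a one-box condition. The exponent $p_D$ is explicit and equals $2$ in rank two. This value is sharp: on the tube over a light cone of dimension at least four, the theorem fails for every $p<2$. We also characterize compact embeddings and Cesàro-type operators, and prove a theorem on unrestricted boundary convergence.
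\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the embeddings of the Hardy spaces of a homogeneous Siegel domain into Lebesgue spaces. We begin with the one-dimensional theory.

Take a positive measure $\mu$ on the unit disc $U$, and $0<p\le q<\infty$. By the theorems of Carleson~\cite{Carleson62} ($q=p$) and Duren~\cite{Duren} ($q>p$), the Hardy space $H^p(U)$ embeds into $L^q(\mu)$ if and only if
\[
\mu(Q(I))\le C\abs{I}^{q/p}
\]
for every arc $I$, where $Q(I)$ is the box with base $I$. In other words, it suffices to test the embedding on powers of the Cauchy--Szeg\H o kernel. Applied to the measures $\abs{g'(z)}^q(1-\abs z^2)^s\,\dd z$, this criterion also determines when the Cesàro-type operator $f\mapsto\int_0^{\,\cdot}fg'$ maps $H^p(U)$ into a weighted Bergman space. There is a parallel theory on the unit ball, which starts with~\cite{Hormander}. On the bidisc, one box is no longer enough for $q=p$ (cf.~\cite{Carleson74}), and the Carleson measures for Poisson integrals are described by a condition on arbitrary open sets (cf.~\cite{Chang}).

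Let us now pass to Siegel domains. Let $E$ and $F$ be a complex and a real hilbertian space, of finite dimensions $n$ and $m>0$, and let $\Omega\subseteq F$ be an open convex cone which contains no lines. Given a hermitian mapping $\Phi\colon E\times E\to F_\C$ with $\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\neq0$, set
\[
D\coloneqq\{(\zeta,z)\in E\times F_\C\colon\rho(\zeta,z)\coloneqq\Ima z-\Phi(\zeta)\in\Omega\}.
\]
We assume that $D$ is homogeneous, and denote its rank by $r$. Every bounded homogeneous domain has a realization of this kind, and the ball corresponds to $r=1$. The \v Silov boundary $\rho^{-1}(0)$ is parametrized by $\Nc\coloneqq E\times F$. For $h\in\Omega$, write $f_h(\zeta,x)\coloneqq f(\zeta,x+i\Phi(\zeta)+ih)$. The Hardy spaces are
\[
H^p(D)\coloneqq\Big\{f\in\Hol(D)\colon\norm f_{H^p}\coloneqq\sup_{h\in\Omega}\norm{f_h}_{L^p(\Nc)}<\infty\Big\}.
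\]

Carleson measures, Toeplitz operators, and Cesàro-type operators for the weighted Bergman spaces on $D$ were studied by Calzi and Peloso~\cite{CPCarleson,CPToeplitz}, after Nana and Sehba~\cite{NanaSehba}. The Hardy spaces are a limiting case of their scale, in which their necessary conditions and sufficient conditions do not meet. The difficulty of this case on irreducible domains of higher rank is pointed out in~\cite[Section 2]{CPCarleson}. Already on the tube over a light cone, the classical tools are missing: the maximal theorem fails for unrestricted Poisson integrals~\cite{SteinWeiss}, and the Cauchy--Szeg\H o projector is unbounded on $L^p$ for $p\neq2$~\cite{BekolleBonami}.

The closest earlier work is that of Békollé, Sehba, and Tchoundja~\cite{BST}, on tubes over irreducible symmetric cones. For $q/p>2-r/m$, they reduced Duren's theorem to a Hardy--Littlewood embedding of $H^p$ into a weighted Bergman space, and proved the latter in some cases. See also~\cite[Section 6]{CPCarleson} for such embeddings, and~\cite{BekolleSehba} for special classes of measures when $p=2$. For $q/p\le2-r/m$ the Bergman space in question is trivial, and no bound for the mass of the single Bergman balls which is necessary can also be sufficient (cf.~Remark~\ref{oss:local}). As far as we know, no characterization was available in this range on any irreducible domain of higher rank.

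We prove that Duren's theorem holds on every homogeneous Siegel domain, for \emph{every} $q>p$, provided that $p\ge p_D$. Here, $p_D=2$ if $r\le2$, and $p_D\le2m$ if $\Omega$ is symmetric (cf.~Definition~\ref{def:pD}). A lower bound on $p$ is really needed: on the tube over a light cone of dimension $m\ge4$, Duren's theorem holds for all $q>p$ if and only if $p\ge2$. In particular, the class of measures for which $H^p\subseteq L^q(\mu)$ is not determined by the ratio $q/p$. We do not know whether $p_D$ can be replaced by $2$ when $r\ge3$. For $q=p$ we obtain the embedding only up to a logarithmic factor.

The proof is non-linear. We move each point of $D$ in the directions of $i\overline\Omega$ until it maximizes a slight perturbation of $\abs f$, in the spirit of Ekeland's variational principle~\cite{Ekeland}. At the maximum, the logarithmic gradient of $f$ is forced into the \emph{interior} of the dual cone. Hence, a generalized wave operator cannot be small there on all of the first few powers of $f$, although it may annihilate $f$. The Littlewood--Paley inequality for these powers then bounds the number of maximum points.

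The paper has the following structure. Section~\ref{sec:domains} collects the facts on homogeneous Siegel domains that we use, and Section~\ref{sec:spaces} contains two inequalities of Littlewood--Paley type. In Section~\ref{sec:level}, we cover the level sets of an $H^p$ function by boxes (cf.~Theorem~\ref{teo:cover}). In Section~\ref{sec:Carleson}, we characterize continuous and compact embeddings (cf.~Theorem~\ref{teo:main}) and give the counterexample for $p<2$ (cf.~Theorem~\ref{teo:sharp}). Sections~\ref{sec:Cesaro} and~\ref{sec:Fatou} deal with Cesàro-type operators and with boundary convergence.

\section{Homogeneous Siegel domains of Type II}\label{sec:domains}

The facts listed here without proof can be found in~\cite{Gindikin} and~\cite[Chapters 1--3]{CP}; our notation follows the latter. The letters $c,C$ denote positive constants which depend only on $D$ and on the exponents involved. We write $\vs\succ\vs'$ if $s_j>s'_j$ for every $j$, and set $\abs\vs\coloneqq s_1+\dots+s_r$ for $\vs\in\R_+^r$.

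A triangular group $T_+$ acts linearly and simply transitively on $\Omega$ and, by transposition, on the open dual cone $\Omega'\subseteq F'$. For every $t\in T_+$ there is $g\in GL(E)$ with $t\cdot\Phi=\Phi(g\times g)$. The positive characters $\Delta^\vs$ of $T_+$, $\vs\in\R^r$, give rise to the functions
\[
\Delta^\vs_\Omega(t\cdot e_\Omega)=\Delta^\vs_{\Omega'}(e_{\Omega'}\cdot t)=\Delta^\vs(t),
\]
where $e_\Omega,e_{\Omega'}$ are fixed base-points. They are homogeneous of degree $s_1+\dots+s_r$, and $\Delta_\Omega^\vs$ extends to a holomorphic function without zeros on $\Omega+iF$. There are $\vm,\vm'\in\N^r$ and $\vb\in\R_-^r$ such that, with $\vd\coloneqq-(\mathbf 1_r+\frac12\vm+\frac12\vm')$, the following hold:
\begin{itemize}
\item for $t,g$ as above, the determinants of $t$ on $F$ and of $g$ on the real space $E$ are $\Delta^{-\vd}(t)$ and $\Delta^{-\vb}(t)$;
\item the measures $\dd\nu_\Omega\coloneqq\Delta_\Omega^\vd\,\dd h$ and $\dd\nu_{\Omega'}\coloneqq\Delta_{\Omega'}^\vd\,\dd\lambda$ are $T_+$-invariant, and
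\begin{align}
\int_\Omega\ee^{-\langle\lambda,h\rangle}\Delta_\Omega^\vs(h)\,\dd\nu_\Omega(h)&=\Gamma_\Omega(\vs)\Delta_{\Omega'}^{-\vs}(\lambda)&&(\lambda\in\Omega',\ \vs\succ\tfrac12\vm),\label{eq:L1}\\
\int_{\Omega'}\ee^{-\langle\lambda,h\rangle}\Delta_{\Omega'}^\vs(\lambda)\,\dd\nu_{\Omega'}(\lambda)&=\Gamma_{\Omega'}(\vs)\Delta_\Omega^{-\vs}(h)&&(h\in\Omega+iF,\ \vs\succ\tfrac12\vm'),\label{eq:L2}
\end{align}
with $\Gamma_\Omega(\vs),\Gamma_{\Omega'}(\vs)\in\,]0,\infty[$;
\item the semigroup $\N_{\Omega'}$ of those $\vs$ for which $\Delta^\vs_{\Omega'}$ is a polynomial contains some $\vs\succ\mathbf 0$.
\end{itemize}

\begin{deff}\label{def:pD}
We call $\vs\in\N_{\Omega'}$ \emph{admissible} if $\vs\succ\frac14\vm$ and $\vs\succ\frac12\vm'$. We set $p_D\coloneqq2$ if $r=2$, and otherwise
\[
p_D\coloneqq2\min\{\abs\vs\colon\vs\text{ is admissible}\}.
\]
\end{deff}

Thus, $p_D=2$ also for $r=1$. If $\Omega$ is symmetric, then the integer part of $-\vd$ is admissible, since it corresponds to a power of the determinant on each irreducible factor. Hence, $p_D\le2m$ in this case.

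For $w=(\zeta,z)$ and $v\in F_\C$, write $w+v\coloneqq(\zeta,z+v)$, and set $o\coloneqq(0,ie_\Omega)$. The mappings $g\times t$ and the translations
\[
(\zeta',z')\mapsto(\zeta+\zeta',z'+x+i\Phi(\zeta)+2i\Phi(\zeta',\zeta))\qquad((\zeta,x)\in\Nc)
\]
generate a transitive group $G$ of affine automorphisms of $D$. To each $\varphi\in G$ there corresponds $t\in T_+$ such that $\rho\circ\varphi=t\cdot\rho$ and $\varphi(w+v)=\varphi(w)+t\cdot v$. Define
\[
V\coloneqq\Delta_\Omega^{-\vb-\vd}\circ\rho.
\]
Then, $V\circ\varphi=V(\varphi(o))V$, and $\varphi$ multiplies the Lebesgue measure of the \v Silov boundary $\Nc$ by $V(\varphi(o))$.

Let $B(w,R)$ be the open balls of the Bergman metric, which is complete and invariant. The corresponding invariant measure $\nu_D$ can be normalized so that
\[
\int_DfV\,\dd\nu_D=\int_\Omega\int_\Nc f_h(\zeta,x)\,\dd(\zeta,x)\,\dd\nu_\Omega(h).
\]
As on every homogeneous Riemannian manifold, $\nu_D(B(w,R))\le C\ee^{CR}$. We call a subset of $D$ \emph{separated} if its points have mutual distances $\ge1$.

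\begin{deff}
The \emph{box} associated with $w\in D$ is the open set
\[
Q(w)\coloneqq\{w'\in D\colon w'+ih\in B(w,1)\text{ for some }h\in\overline\Omega\}.
\]
Its \emph{base} is its image in $\Nc$ under $(\zeta,z)\mapsto(\zeta,\Rea z)$.
\end{deff}

On the upper half-plane, $Q(w)$ is comparable to the usual Carleson square. In general, $Q(\varphi(w))=\varphi(Q(w))$ for $\varphi\in G$. Finally, set
\[
B^\vs_{(\zeta',z')}(\zeta,z)\coloneqq\Delta^\vs_\Omega\Big(\frac{z-\overline{z'}}{2i}-\Phi(\zeta,\zeta')\Big),\qquad k_w\coloneqq V(w)\abs{B_w^{\vb+\vd}}^2.
\]
Up to constants, $B_w^{\vb+\vd}$ is the reproducing kernel of $H^2(D)$, that is, the Cauchy--Szeg\H o kernel, and $B_w^{\alpha(\vb+\vd)}$ is the reproducing kernel of $\Hol(D)\cap L^2(V^\alpha\cdot\nu_D)$ for large $\alpha$. One has $k_{\varphi(w)}\circ\varphi=V(\varphi(o))^{-1}k_w$.

\begin{lem}\label{lem:geom}
For every $w\in D$, the following hold:
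\begin{enumerate}
\item $V(w+ih)\ge V(w)$ for $h\in\overline\Omega$, and $V(w+ih)\to\infty$ as $h\to\infty$ in $\overline\Omega$;
\item the differential $\lambda_0$ at $0$ of the function $F\ni h\mapsto\log V(o+ih)$ belongs to $\Omega'$;
\item $V\ge cV(w)$ on $B(w,1)$, while $V\le CV(w)$ and $k_w\ge c/V(w)$ on $Q(w)$;
\item $Q(w)$ is bounded, and its base has measure $CV(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:L2}, $1/V(w)=c\int_{\Omega'}\ee^{-\langle\lambda,\rho(w)\rangle}\Delta^{-\vb}_{\Omega'}(\lambda)\,\dd\lambda$. This gives (1), by dominated convergence. It also gives (2), since $\lambda_0$ is then the barycentre of a probability measure on $\Omega'$. For (3) and (4) we may take $w=o$. If $w'\in D$, $h\in\overline\Omega$, and $w'+ih\in B(o,1)$, then $\langle e_{\Omega'},h\rangle\le\langle e_{\Omega'},\rho(w'+ih)\rangle\le C$. Hence, $Q(o)$ is bounded. The remaining assertions follow from (1) and from the fact that $k_o$ is continuous and positive on $\overline D$.
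\end{proof}

\section{Function spaces}\label{sec:spaces}

In this section we prove the linear estimates for Hardy spaces which will be needed later. For $\vs\in\N_{\Omega'}$ and $f\in\Hol(D)$, define
\[
\square^\vs f\coloneqq\Delta^\vs_{\Omega'}(-i\partial_z)f,\qquad\Dc^\vs f\coloneqq(\Delta_\Omega^\vs\circ\rho)\,\square^\vs f.
\]
For every $\varphi\in G$,
\[
\Dc^\vs(f\circ\varphi)=(\Dc^\vs f)\circ\varphi\qquad\text{and}\qquad\norm{f\circ\varphi}_{H^p}^p=V(\varphi(o))^{-1}\norm f_{H^p}^p.
\]
For $p\in\,]0,\infty[$, $f\in\Hol(D)$, and $w\in D$, one has
\begin{align}
\Delta_\Omega^\vs(\rho(w))\abs{f(w)}^p&\le C\int_{B(w,1/2)}(\Delta^\vs_\Omega\circ\rho)\abs f^p\,\dd\nu_D&&(\vs\in\R^r),\label{eq:mean}\\
V(w)\abs{\Dc^\vs f(w)}^p&\le C\norm f_{H^p}^p&&(\vs\in\N_{\Omega'}).\label{eq:point}
\end{align}
Indeed, at $w=o$ these are consequences of subharmonicity and Cauchy's estimates, and the action of $G$ gives the general case.

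We also need the Paley--Wiener theorem (cf.~\cite{KoranyiStein} or~\cite[Chapter 1]{CP}). For $\lambda\in\Omega'$, let $H_\lambda$ be the Fock space $\Hol(E)\cap L^2(\ee^{-2\langle\lambda,\Phi(\zeta)\rangle}\dd\zeta)$. Then, $H^2(D)$ consists of the functions
\begin{equation}\label{eq:PW}
f(\zeta,z)=\int_{\Omega'}\ee^{i\langle\lambda,z\rangle}u_\lambda(\zeta)\,\dd\lambda,\qquad\text{with}\quad\norm f_{H^2}^2=c\int_{\Omega'}\norm{u_\lambda}_{H_\lambda}^2\,\dd\lambda<\infty.
\end{equation}
In addition, $\abs{u(\zeta)}^2\le C\Delta_{\Omega'}^{-\vb}(\lambda)\ee^{2\langle\lambda,\Phi(\zeta)\rangle}\norm u_{H_\lambda}^2$ for $u\in H_\lambda$.

Given $K\in L^1(F)$ and $u\in L^2(\Nc)+L^\infty(\Nc)$, define a function $\Tc_Ku$ on $D$ by
\[
(\Tc_Ku)_{h}(\zeta,x)\coloneqq\int_Fu(\zeta,x-t_h\cdot y)K(y)\,\dd y,
\]
where $t_h\in T_+$ is determined by $t_h\cdot e_\Omega=h$. Clearly, $\norm{\Tc_Ku}_\infty\le\norm K_1\norm u_\infty$. Write $\widehat K(\lambda)=\int_F\ee^{-i\langle\lambda,y\rangle}K(y)\,\dd y$. By Plancherel's theorem on $F$, for every Borel set $A\subseteq\Omega$,
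\begin{equation}\label{eq:Planch}
\int_{\rho^{-1}(A)}V\abs{\Tc_Ku}^2\,\dd\nu_D\le\norm u_2^2\ \operatorname*{ess\,sup}_{\lambda\in F'}\int_A\abs{\widehat K(\lambda\cdot t_h)}^2\,\dd\nu_\Omega(h).
\end{equation}

\begin{lem}\label{lem:rep}
Take $\vs\in\N_{\Omega'}$ and $K\in L^1(F)$ such that $\widehat K=\Delta^\vs_{\Omega'}\ee^{-\langle\,\cdot\,,e_\Omega\rangle}$ on $\Omega'$. Then, $\Tc_Kf_{\eps e_\Omega}=\Dc^\vs[f(\,\cdot+i\eps e_\Omega)]$ for every $f\in H^p(D)$ and every $\eps>0$.
\end{lem}

\begin{proof}
Fix $\zeta$. By~\eqref{eq:point}, the holomorphic function $g(z)\coloneqq f(\zeta,z+i\Phi(\zeta)+i\eps e_\Omega)$ is bounded on $F+i\overline\Omega$. We have to show that
\[
\int_Fg(x-t_h\cdot y)K(y)\,\dd y=\Delta^\vs_\Omega(h)\,\square^\vs g(x+ih).
\]
Set $\eta(z)\coloneqq\int\ee^{i\langle\lambda,z\rangle}\eta_0(\lambda)\,\dd\lambda$, where $\eta_0\in C_c^\infty(\Omega')$ is positive with integral $1$. For $\delta>0$, the function $g\,\eta(\delta\,\cdot\,)$ belongs to $H^2(F+i\Omega)$, so that it satisfies the identity by~\eqref{eq:PW}. Since $\abs\eta\le1$ on $F$, we may let $\delta\to0$.
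\end{proof}

The next inequality is of a standard type (cf.~\cite{BBGR} and~\cite[Chapter 5]{CP} for the underlying Littlewood--Paley theory). We include a proof in order to keep track of the range of $\vs$.

\begin{prop}\label{prop:LP}
Take an admissible $\vs$ and $p\in[2,\infty[$. Then, for every $f\in H^p(D)$,
\[
\int_DV\abs{\Dc^\vs f}^p\,\dd\nu_D\le C\norm f_{H^p}^p.
\]
\end{prop}

\begin{proof}
Define $K$ by $\widehat K=\chi_{\Omega'}\Delta^\vs_{\Omega'}\ee^{-\langle\,\cdot\,,e_\Omega\rangle}$. By~\eqref{eq:L2}, $K(x)=c\Delta_\Omega^{\vd-\vs}(e_\Omega-ix)$. Since $\frac12(\vs-\vd)\succ\frac12\vm'$, the same formula shows that $K$ is a multiple of the square of the inverse Fourier transform of $\chi_{\Omega'}\Delta_{\Omega'}^{(\vs+\vd)/2}\ee^{-\langle\,\cdot\,,e_\Omega\rangle}$. This last function is square-integrable because $\vs\succ\frac12\vm'$. Hence, $K\in L^1(F)$.

For $A=\Omega$, the integral on the right of~\eqref{eq:Planch} equals $4^{-\abs\vs}\Gamma_\Omega(2\vs)\chi_{\Omega'}(\lambda)$, by~\eqref{eq:L1}. Thus, $\Tc_K$ maps $L^p(\Nc)$ into $L^p(V\cdot\nu_D)$ for $p=2,\infty$, hence for $p\in[2,\infty]$. We conclude by Lemma~\ref{lem:rep} and Fatou's lemma.
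\end{proof}

In rank two, derivatives in a single direction satisfy almost the same estimate. If $r=2$, we may identify $F$ and $F'$ with $\R\times\R^{m-2}\times\R$, paired by $\langle\lambda,h\rangle=\lambda_1h_1+2\lambda'\cdot h'+\lambda_2h_2$, in such a way that
\[
\Omega=\{(h_1,h',h_2)\colon h_2>0,\ h_1h_2>\abs{h'}^2\},\qquad e_\Omega=e_{\Omega'}=(1,0,1).
\]
The group $T_+$ consists of the mappings
\[
t\cdot h=(t_1^2h_1+2t_1v\cdot h'+\abs v^2h_2,\ t_1t_2h'+t_2h_2v,\ t_2^2h_2)\qquad(t_1,t_2>0,\ v\in\R^{m-2}),
\]
and $\Delta^\vs(t)=t_1^{2s_1}t_2^{2s_2}$. In particular, $\Delta_{\Omega'}^{(m,0)}(\lambda)=\lambda_1^m$. From now on we write
\[
\ell(\beta)\coloneqq\log(\ee/\beta).
\]

\begin{prop}\label{prop:LP2}
Assume that $r=2$. Take $p\in[2,\infty[$ and $f\in H^p(D)$ with $\norm f_{H^p}\le1$, and set $\Theta\coloneqq V\abs{\Dc^{(m,0)}f}^p$. Then, for every $\gamma\in\,]0,1]$,
\[
\int_{\{\Theta>\gamma\}}\Theta\,\dd\nu_D\le C\ell(\gamma)^2.
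\]
\end{prop}

\begin{proof}
Set $\vs\coloneqq(m,0)$. Since $\Theta\le C$ by~\eqref{eq:point}, it is enough to show that
\begin{equation}\label{eq:weak}
\nu_D(\{\Theta>\beta\})\le C\ell(\beta)/\beta\qquad(\beta\in\,]0,1]).
\end{equation}

\textsc{Step I.} Take a smooth function $\eta$ on $F'$, with bounded derivatives, which equals $1$ on $\Omega'$ and vanishes at distance $\ge1$ from $\Omega'$. Then, $\widehat K(\lambda)\coloneqq\lambda_1^m\ee^{-\langle\lambda,e_\Omega\rangle}\eta(\lambda)$ defines a Schwartz function $K$. Set $D_k\coloneqq\{2^{k-1}<V\le2^k\}$ for $k\in\Z$. We claim that
\begin{equation}\label{eq:level}
\int_{D_k}V\abs{\Tc_Ku}^2\,\dd\nu_D\le C\norm u_2^2.
\end{equation}
The first two components of $\lambda\cdot t$ are $t_1^2\lambda_1$ and $t_1(\lambda_1v+t_2\lambda')$. For $\lambda_1\neq0$ and $\tau\coloneqq t_1^2\abs{\lambda_1}$, we then have
\[
\abs{\widehat K(\lambda\cdot t)}^2\le\frac{C\tau^{2m}}{(1+\tau)^{4m}(1+t_1\abs{\lambda_1v+t_2\lambda'})^m},\qquad\dd\nu_\Omega(t\cdot e_\Omega)=c\,t_1^{2-m}\,\dd v\,\frac{\dd t_1}{t_1}\frac{\dd t_2}{t_2}.
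\]
The condition which defines $D_k$ does not involve $v$, and integration in $v$ gives a factor $C(t_1\abs{\lambda_1})^{2-m}$. For fixed $t_1$, the same condition confines $\log t_2$ to an interval of constant length. What remains is $C\int_0^\infty\tau^{m+2}(1+\tau)^{-4m}\,\dd\tau/\tau<\infty$. Thus,~\eqref{eq:level} follows from~\eqref{eq:Planch}.

\textsc{Step II.} Assume that $p>2$, and take $u\in L^p(\Nc)$. Set $\tau_k\coloneqq(2^{-k}\beta)^{1/p}$ and $u_k\coloneqq u\chi_{\{2\norm K_1\abs u>\tau_k\}}$. At the points of $D_k$ where $V\abs{\Tc_Ku}^p>\beta$, one has $\abs{\Tc_Ku}>\tau_k$, hence $\abs{\Tc_Ku_k}>\tau_k/2$. By~\eqref{eq:level},
\[
\nu_D(\{V\abs{\Tc_Ku}^p>\beta\})\le C\sum_k\frac{\norm{u_k}_2^2}{2^k\tau_k^2}=\frac C\beta\int_\Nc\abs u^2\sum_{\tau_k<2\norm K_1\abs u}\tau_k^{p-2}\le\frac C\beta\norm u_p^p.
\]
Choosing $u=f_{\eps e_\Omega}$, we get~\eqref{eq:weak} from Lemma~\ref{lem:rep} and Fatou's lemma.

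\textsc{Step III.} Assume that $p=2$, and write $f$ as in~\eqref{eq:PW}. Set $W\coloneqq\Delta_{\Omega'}^{-\vb-\vd}$ and $\Lambda_k\coloneqq\{2^{-J}\le2^kW\le2^J\}$, with $J\ge1$ to be chosen. Let $f^{(k)}$ be obtained by restricting the integral in~\eqref{eq:PW} to $\Lambda_k$. For $w\in D_k$ and $h=\rho(w)$, the Cauchy--Schwarz inequality gives
\[
V(w)\abs{\Dc^\vs(f-f^{(k)})(w)}^2\le C\int_{\Omega'\setminus\Lambda_k}\Delta_\Omega^{2\vs}(h)\Delta_{\Omega'}^{2\vs}(\lambda)V(w)W(\lambda)\ee^{-2\langle\lambda,h\rangle}\,\dd\nu_{\Omega'}(\lambda).
\]
Fix $\delta>0$ such that $-(1-\delta)(\vb+\vd)\succ\frac12\vm'$. Outside $\Lambda_k$, one has
\[
V(w)W\le2^{-\delta(J-1)}\big[(V(w)W)^{1+\delta}+(V(w)W)^{1-\delta}\big].
\]
By~\eqref{eq:L2}, the preceding integral is therefore at most $C2^{-\delta J}$. We may then choose $J\le C\ell(\beta)$ so that $V\abs{\Dc^\vs(f-f^{(k)})}^2\le\beta/4$ on $D_k$, for every $k$. It follows that $V\abs{\Dc^\vs f^{(k)}}^2>\beta/4$ on $D_k\cap\{\Theta>\beta\}$. By~\eqref{eq:level}, Lemma~\ref{lem:rep}, and Fatou's lemma,
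\[
\nu_D(D_k\cap\{\Theta>\beta\})\le\frac C\beta\norm{f^{(k)}}_{H^2}^2\le\frac C\beta\int_{\Lambda_k}\norm{u_\lambda}_{H_\lambda}^2\,\dd\lambda.
\]
Each $\lambda$ lies in at most $2J+1$ of the sets $\Lambda_k$, whence~\eqref{eq:weak}.
\end{proof}

\section{Level Sets}\label{sec:level}

In this section we prove the covering theorem on which our main results depend. It takes the place of the non-tangential maximal theorem in the classical proofs.

\begin{teo}\label{teo:cover}
Take $p\in[p_D,\infty[$. Then, there are $C,\theta>0$ with the following property. For every $f\in H^p(D)$ with $\norm f_{H^p}\le1$, there are finite subsets $X_j$ of $D$, $j\in\N$, such that:
\begin{enumerate}
\item $\card(X_j)\le C2^j(1+j)^\theta$;
\item if $w'\in D$ and $f(w')\ne0$, then there are $j\in\N$ and $w\in X_j$ such that
\[
w'\in Q(w)\qquad\text{and}\qquad\abs{f(w')}^p\le C\frac{2^{-j}}{V(w)}.
\]
\end{enumerate}
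\end{teo}

The proof requires two lemmas. We fix $p$ and $f$ for the rest of this section. By~\eqref{eq:point}, after multiplying $f$ by a small constant which depends only on $D$ and $p$, we may assume that
\[
a\coloneqq V\abs f^p\le1.
\]
Set $\psi(\beta)\coloneqq1+1/\ell(\beta)$ and $\psi(0)\coloneqq1$. Thus, $\psi$ is continuous on $[0,1]$, with values in $[1,2]$. Define
\[
\Psi\coloneqq\abs f^p\,(\psi\circ a).
\]
We call $w\in D$ \emph{extremal} if $f(w)\neq0$ and $\Psi(w+ih)\le\Psi(w)$ for every $h\in\overline\Omega$.

\begin{lem}\label{lem:extremal}
The following hold:
\begin{enumerate}
\item if $f(w')\neq0$, then there is an extremal $w\in w'+i\overline\Omega$ with $\abs{f(w')}^p\le2\abs{f(w)}^p$;
\item take an extremal $w$ and $\varphi\in G$ with $\varphi(o)=w$. Set $g\coloneqq(f\circ\varphi)/f(w)$ and $\xi\coloneqq-i\partial_zg(o)\in F'_\C$. Then, for every $h\in\overline\Omega$,
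\[
\abs{g(o+ih)}\le2\qquad\text{and}\qquad\Rea\langle\xi,h\rangle\ge\frac{\langle\lambda_0,h\rangle}{3p\,\ell(a(w))^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\Psi\le2/V$, Lemma~\ref{lem:geom} shows that $\Psi$ attains its maximum on $w'+i\overline\Omega$ at some point $w$. This point is extremal because $w+i\overline\Omega\subseteq w'+i\overline\Omega$. Moreover, $\abs{f(w')}^p\le\Psi(w')\le\Psi(w)\le2\abs{f(w)}^p$.

(2) Since $\varphi(o+i\overline\Omega)=w+i\overline\Omega$ and $1\le\psi\le2$, we have $\abs{g(o+ih)}^p\le2$. Next, write $\ell_w\coloneqq\ell(a(w))\ge1$ and
\[
\kappa\coloneqq\frac{a(w)\psi'(a(w))}{\psi(a(w))}=\frac1{\ell_w^2+\ell_w}.
\]
At $w$ one has $\dd\log\Psi=p(1+\kappa)\,\dd\log\abs f+\kappa\,\dd\log V$. Therefore,
\[
0\ge\frac{\dd}{\dd\tau}\Big|_{\tau=0}\log\Psi(\varphi(o+i\tau h))=-p(1+\kappa)\Rea\langle\xi,h\rangle+\kappa\langle\lambda_0,h\rangle.
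\]
It remains to notice that $\kappa/(1+\kappa)=1/(\ell_w^2+\ell_w+1)\ge1/(3\ell_w^2)$.
\end{proof}

\begin{lem}\label{lem:count}
There are $C,\theta>0$, depending only on $D$ and $p$, such that the following holds. If $\beta\in\,]0,1]$ and $X$ is a separated set of extremal points on which $a\ge\beta$, then
\[
\card(X)\le C\ell(\beta)^\theta/\beta.
\]
\end{lem}

\begin{proof}
Write $\ell$ for $\ell(\beta)$, so that $\ell(a(w))\le\ell$ on $X$. For $w\in X$, take $\varphi,g,\xi$ as in Lemma~\ref{lem:extremal}.

\textsc{Step I.} Assume that $r\neq2$. Choose an admissible $\vs$ such that $L\coloneqq\abs\vs=p_D/2$, and let $P$ be the polynomial $\Delta^\vs_{\Omega'}$, which is homogeneous of degree $L$. Since $\Rea\xi\in\Omega'$, analytic continuation of~\eqref{eq:L1} gives
\[
P(\xi)^2\int_\Omega\ee^{-\langle\xi,h\rangle}\Delta_\Omega^{2\vs}(h)\,\dd\nu_\Omega(h)=\Gamma_\Omega(2\vs).
\]
By Lemma~\ref{lem:extremal} and~\eqref{eq:L1}, the modulus of the integral is at most $\Gamma_\Omega(2\vs)P(\lambda_0/(3p\ell^2))^{-2}$. Hence,
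\[
\abs{P(\xi)}\ge c\,\ell^{-2L}.
\]
Now, $(g(o+v)-1)^L=(i\langle\xi,v\rangle)^L+O(\abs v^{L+1})$ for $v\to0$ in $F_\C$. Applying $P(-i\partial_z)$, we find
\[
L!\,P(\xi)=\square^\vs[(g-1)^L](o)=\sum_{k=1}^L(-1)^{L-k}\binom Lk\frac{\Dc^\vs(f^k)(w)}{f(w)^k}.
\]
Thus, $\abs{\Dc^\vs(f^k)(w)}\ge c\,\ell^{-2L}\abs{f(w)}^k$ for some $k\in\{1,\dots,L\}$. Raising this to the power $p/k$ and using~\eqref{eq:mean}, we get
\[
c\,\ell^{-2Lp}\beta\le\sum_{k=1}^LV(w)\abs{\Dc^\vs(f^k)(w)}^{p/k}\le C\sum_{k=1}^L\int_{B(w,1/2)}V\abs{\Dc^\vs(f^k)}^{p/k}\,\dd\nu_D.
\]
The balls $B(w,1/2)$, $w\in X$, are disjoint. In addition, $p/k\ge2$ and $\norm{f^k}_{H^{p/k}}\le1$. Summing over $X$ and applying Proposition~\ref{prop:LP}, we obtain $\card(X)\,\ell^{-2Lp}\beta\le C$.

\textsc{Step II.} Assume that $r=2$. In the coordinates of Section~\ref{sec:spaces}, set $e_1\coloneqq(1,0,0)\in\overline\Omega$ and $u(\tau)\coloneqq g(o+i\tau e_1)$ for $\tau\ge0$. By Lemma~\ref{lem:extremal}, $\abs u\le2$ and $\abs{u'(0)}\ge c\,\ell^{-2}$. Taylor's formula and the equivalence of the norms on the polynomials of degree $<m$ show that
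\[
T\abs{u'(0)}\le C_m\Big(\max_{[0,T]}\abs u+T^m\max_{[0,T]}\abs{u^{(m)}}\Big)
\]
for every $T>0$. Take $T=C\ell^2$, with $C\ge1$ so large that the left-hand side is at least $3C_m$. Then, $\abs{u^{(m)}(\tau)}\ge T^{-m}$ for some $\tau\in[0,T]$. Set $w^*\coloneqq\varphi(o+i\tau e_1)$. We have $V(w^*)\ge V(w)$ and
\[
\abs{\Dc^{(m,0)}f(w^*)}=(1+\tau)^m\abs{u^{(m)}(\tau)}\abs{f(w)}.
\]
With the notation of Proposition~\ref{prop:LP2}, it follows that $\Theta(w^*)\ge T^{-mp}\beta$. If $\gamma\coloneqq cT^{-mp}\beta$ and $c$ is small enough, then~\eqref{eq:mean} implies that
\[
\int_{B(w^*,1/2)\cap\{\Theta>\gamma\}}\Theta\,\dd\nu_D\ge\gamma.
\]

For $\sigma\ge0$, some element of $G$ maps the tangent vector $ie_1$ at $o$ to the vector $(1+\sigma)ie_1$ at $o+i\sigma e_1$. The distance from $w$ to $w^*$ is therefore at most $C\log(1+T)$. Since $X$ is separated and the volume of balls grows at most exponentially, no point lies in $B(w^*,1/2)$ for more than $CT^C$ elements $w$ of $X$. Hence, Proposition~\ref{prop:LP2} gives
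\[
\gamma\card(X)\le CT^C\ell(\gamma)^2.
\]
Since $T=C\ell^2$ and $\ell(\gamma)\le C\ell$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:cover}]
Let $X_j$ be a maximal separated subset of the set of extremal points where $2^{-j-1}<a\le2^{-j}$. Then, (1) follows from Lemma~\ref{lem:count}. If $f(w')\neq0$, Lemma~\ref{lem:extremal} provides an extremal $w''\in w'+i\overline\Omega$ with $\abs{f(w')}^p\le2\abs{f(w'')}^p$. Take $j$ so that $2^{-j-1}<a(w'')\le2^{-j}$. By maximality, $w''\in B(w,1)$ for some $w\in X_j$. Thus, $w'\in Q(w)$, and
\[
\abs{f(w')}^p\le2\frac{a(w'')}{V(w'')}\le C\frac{2^{-j}}{V(w)}
\]
by Lemma~\ref{lem:geom}.
\end{proof}

\section{Carleson Measures}\label{sec:Carleson}

In this section we first characterize the embeddings of $H^p(D)$ into $L^q(\mu)$ for $p_D\le p<q$ (cf.~Theorem~\ref{teo:main}). We then consider the limiting case $q=p$ (cf.~Proposition~\ref{prop:log}), and show that the characterization breaks down for $p<2$ (cf.~Theorem~\ref{teo:sharp}).

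\begin{teo}\label{teo:main}
Take $p,q$ with $p_D\le p<q<\infty$, and a positive Radon measure $\mu$ on $D$. Then, the following conditions are equivalent:
\begin{enumerate}
\item $H^p(D)$ embeds continuously into $L^q(\mu)$;
\item $\displaystyle\sup_{w\in D}\int_Dk_w^{q/p}\,\dd\mu<\infty$;
\item $\displaystyle\sup_{w\in D}\frac{\mu(Q(w))}{V(w)^{q/p}}<\infty$.
\end{enumerate}
Both suprema are comparable to the $q$-th power of the norm of the embedding. In addition, the embedding is compact if and only if {\em(3)} holds and $\mu(Q(w))/V(w)^{q/p}\to0$ as $w$ leaves every compact subset of $D$.
\end{teo}

For $r=1$ this is the classical theorem. On tubes over irreducible symmetric cones, the equivalence of (1) and (2) is the problem studied in~\cite{BST}, where $q/p>2-r/m$.

\begin{proof}
Set $\alpha\coloneqq q/p>1$.

(1) $\implies$ (2). The functions $f^w\coloneqq V(w)^{1/p}B_w^{2(\vb+\vd)/p}$ satisfy $\abs{f^w}^p=k_w$. Their norm in $H^p(D)$ is finite, since $B_w^{\vb+\vd}\in H^2(D)$, and does not depend on $w$, by homogeneity.

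(2) $\implies$ (3). By Lemma~\ref{lem:geom}, $k_w\ge c/V(w)$ on $Q(w)$.

(3) $\implies$ (1). Let $S$ be the supremum in (3). If $\norm f_{H^p}\le1$, then Theorem~\ref{teo:cover} gives
\[
\int_D\abs f^q\,\dd\mu\le C\sum_{j\in\N}2^{-j\alpha}\sum_{w\in X_j}\frac{\mu(Q(w))}{V(w)^\alpha}\le CS\sum_{j\in\N}2^{-j(\alpha-1)}(1+j)^\theta\le CS.
\]

Now, assume that the embedding is compact. For large $\alpha'$, the function $(Vk_o)^{\alpha'}=V^{\alpha'}\abs{B_o^{\alpha'(\vb+\vd)}}^2$ is $\nu_D$-integrable, so that it vanishes at infinity by~\eqref{eq:mean}. Since $Vk_{\varphi(o)}=(Vk_o)\circ\varphi^{-1}$, the functions $f^w$ tend to $0$ pointwise as $w\to\infty$. By compactness they tend to $0$ in $L^q(\mu)$, whence $\mu(Q(w))/V(w)^\alpha\to0$.

Conversely, assume (3) and this vanishing condition, and take $\eps>0$. Then, $\mu(Q(w))\le\eps V(w)^\alpha$ for $w$ outside a compact set $A_0$. The union of the $Q(w)$, $w\in A_0$, is covered by finitely many boxes, so that it has finite measure. Hence, there is a compact set $A\subseteq D$ such that $\mu(Q(w)\setminus A)\le\eps V(w)^\alpha$ for every $w\in D$. By the first part of the proof,
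\[
\int_{D\setminus A}\abs f^q\,\dd\mu\le C\eps\norm f_{H^p}^q.
\]
By~\eqref{eq:point} and Fatou's lemma, every bounded sequence in $H^p(D)$ has a subsequence which converges locally uniformly to an element of $H^p(D)$. The last estimate shows that it converges in $L^q(\mu)$.
\end{proof}

\begin{oss}\label{oss:local}
In general, the boxes in (3) cannot be replaced by the balls $B(w,1)$, in contrast with the case of Bergman spaces. Indeed, the measure $V^{q/p}\cdot\nu_D$ gives mass $cV(w)^{q/p}$ to $B(w,1)$. On the tube over an irreducible symmetric cone, its density is a multiple of $\det(\Ima z)^{(q/p-2)m/r}$. Since $Q(o)$ contains every point of $D$ near $0$, the boxes have infinite mass when $q/p\le2-r/m$.
\end{oss}

Carleson's example on the bidisc~\cite{Carleson74} shows that one cannot take $q=p$ in Theorem~\ref{teo:main}. Nonetheless, the loss is at most logarithmic.

\begin{prop}\label{prop:log}
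Take $p\in[p_D,\infty[$ and $\theta$ as in Theorem~\ref{teo:cover}. If $\mu(Q(w))\le V(w)$ for every $w\in D$, and $\norm f_{H^p}\le1$, then
\[
\int_{\{f\neq0\}}\frac{\abs f^p}{\log^{\theta+2}\big(\ee+1/(V\abs f^p)\big)}\,\dd\mu\le C.
\]
\end{prop}

\begin{proof}
If $w',j,w$ are as in Theorem~\ref{teo:cover}, then $V(w')\abs{f(w')}^p\le C2^{-j}$ by Lemma~\ref{lem:geom}. The integrand at $w'$ is then at most $C2^{-j}(1+j)^{-\theta-2}/V(w)$. Hence, the integral is at most $C\sum_j(1+j)^{-2}$.
\end{proof}

\begin{teo}\label{teo:sharp}
Let $D$ be the tube over the light cone in $\R^m$, with $m\ge4$. Take $p\in\,]0,2[$ and $q$ such that
\[
1<\frac qp<\frac m{m-1+p/2}.
\]
Then, there is a positive Radon measure on $D$ which satisfies conditions {\em(2)} and {\em(3)} of Theorem~\ref{teo:main}, but not condition {\em(1)}.
\end{teo}

By Theorem~\ref{teo:main}, this measure $\mu$ satisfies $H^2(D)\subseteq L^{2q/p}(\mu)$. Taking powers, one sees that the inequality $\norm f_{L^q(\mu)}\le C\norm f_{H^p}$ does hold for the functions without zeros. The test functions below are random sums of plane waves, as is customary for cone multipliers.

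\begin{proof}
We now use the coordinates in which $\Omega=\{y\colon y_1>0,\ \Delta(y)>0\}$, with $\Delta(y)\coloneqq y_1^2-y_2^2-\dots-y_m^2$ and $e_\Omega=(1,0,\dots,0)$. We identify $\Omega'$ with $\Omega$ by means of the euclidean scalar product. Thus, $V(x+iy)=\Delta(y)^{m/2}$. Set $\alpha\coloneqq q/p$, $\gamma\coloneqq m(\alpha-1)/2$, and $\Omega_3\coloneqq\Omega\cap(\R^3\times\{0\})$, and define
\[
\int_Df\,\dd\mu\coloneqq\int_{\Omega_3}\int_{\{x\in\R^m\colon x_4=0\}}f(x+iy)\Delta(y)^{\gamma-1}\,\dd x\,\dd y.
\]

\textsc{Step I.} Let us prove (3) at $w=x_0+ih$. The measure $\mu$, the function $V$, and the family of boxes are invariant under the Lorentz transformations of $\R^3$ which preserve $\Omega_3$. We may therefore assume that $h=(h_1,0,0,h'')$, with $h''\in\R^{m-3}$. Since $Q(o)$ is bounded, there is $R>0$, independent of $w$, such that
\[
Q(w)\subseteq\{x+iy\colon\abs{t_h^{-1}\cdot(x-x_0)}\le R,\ Rh-y\in\Omega\}.
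\]
The mapping $t_h$ is $\Delta(h)^{1/2}$ times a Lorentz transformation, and $x\mapsto x_4$ is a space-like unit covector. Hence, the linear form $x\mapsto(t_h\cdot x)_4$ has euclidean norm at least $\Delta(h)^{1/2}$. The section of the ellipsoid $\abs{t_h^{-1}\cdot(x-x_0)}\le R$ by the hyperplane $x_4=0$ then has measure at most $C\det(t_h)\Delta(h)^{-1/2}=C\Delta(h)^{(m-1)/2}$. Next, if $y\in\Omega_3$ and $Rh-y\in\Omega$, then
\[
y_1\le R(h_1-\abs{h''})\le R\Delta(h)^{1/2}.
\]
As $\gamma>0$, the integral of $\Delta(y)^{\gamma-1}$ over these $y$ is at most $C\Delta(h)^{\gamma+1/2}$. Therefore,
\[
\mu(Q(w))\le C\Delta(h)^{m/2+\gamma}=CV(w)^\alpha.
\]
Condition (2) follows from Theorem~\ref{teo:main}, applied to the exponents $2$ and $2\alpha$.

\textsc{Step II.} Set $\eta(z)\coloneqq\int\ee^{i\xi\cdot z}\eta_0(\xi)\,\dd\xi$, where $\eta_0$ is smooth, has integral $1$, and is supported where $\abs{\xi-e_\Omega}\le1/10$. For a large integer $M$, take equally spaced points $\omega_1,\dots,\omega_M$ on the unit circle of $\R^2$ and independent random signs $\eps_j$, and define
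\[
f(z)\coloneqq\eta(z_1,z_2,z_3,Mz_4,z_5,\dots,z_m)\sum_{j=1}^M\eps_j\ee^{iM^2(z_1-\omega_j\cdot(z_2,z_3))}.
\]
The spectrum of $f$ is contained in $\Omega$. Indeed, its points have positive first coordinate, and $\Delta$ takes there values of the form
\[
M^2\big(2\xi_1+2\omega_j\cdot(\xi_2,\xi_3)-\xi_4^2\big)+\Delta(\xi)+\xi_4^2>0,
\]
with $\xi$ in the support of $\eta_0$. Thus, $f$ is bounded on $\overline D$. By subharmonicity on the half-plane $x+\C_+y$,
\[
\abs{f(x+iy)}^p\le\frac1\pi\int_\R\abs{f(x+\tau y)}^p\frac{\dd\tau}{1+\tau^2},
\]
so that $\norm f_{H^p}\le\norm f_{L^p(\R^m)}$. By the inequalities of Minkowski and Khintchine,
\[
\mathbb E\norm f_{H^p}^q\le\Big(\int_{\R^m}(\mathbb E\abs{f(x)}^q)^{p/q}\,\dd x\Big)^{q/p}\le CM^{q/2-\alpha}.
\]

Now, fix a small $\delta>0$, and consider the points $x+iy$ with
\[
\abs x\le\delta,\quad x_4=0,\quad y\in\Omega_3,\quad\delta/2\le y_1\le\delta,\quad y_1-\abs{(y_2,y_3)}\le M^{-2}.
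\]
They form a set of $\mu$-measure at least $cM^{-2\gamma}$. On this set, the first factor of $f$ has modulus at least $1/2$. Moreover, $y_1-\omega_j\cdot(y_2,y_3)\le CM^{-2}$ for the $\omega_j$ closest to the direction of $(y_2,y_3)$. Khintchine's inequality then gives $\mathbb E\abs{f(x+iy)}^q\ge c$, whence
\[
\mathbb E\int_D\abs f^q\,\dd\mu\ge cM^{-m(\alpha-1)}.
\]
If (1) held, letting $M\to\infty$ we would get $m(\alpha-1)\ge\alpha-q/2$, that is, $\alpha(m-1+p/2)\ge m$. This contradicts the choice of $q$.
\end{proof}

\section{Cesàro-type Operators}\label{sec:Cesaro}

In this section we apply Theorem~\ref{teo:main} to the operators introduced in~\cite{NanaSehba,CPToeplitz}. Up to a constant factor, $\square^{\vs'}$ is the Riemann--Liouville operator used there.

\begin{deff}
Take $q\in\,]0,\infty[$, $\vs\in\R^r$, and $\vs'\in\N_{\Omega'}$. Let $\breve A^{q,q}_{\vs,\vs'}(D)$ be the space of the $f\in\Hol(D)$, modulo $\ker\square^{\vs'}$, such that
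\[
\norm f^q\coloneqq\int_D\abs{\Dc^{\vs'}f}^q(\Delta_\Omega^{q\vs}\circ\rho)V\,\dd\nu_D<\infty.
\]
For $g\in\Hol(D)$, define $\Cc_{g,\vs'}f$, modulo $\ker\square^{\vs'}$, by $\square^{\vs'}\Cc_{g,\vs'}f=f\,\square^{\vs'}g$.
\end{deff}

\begin{cor}
Take $p_D\le p<q<\infty$. Then, $\Cc_{g,\vs'}$ maps $H^p(D)$ continuously (resp.\ compactly) into $\breve A^{q,q}_{\vs,\vs'}(D)$ if and only if the function
\[
w\mapsto V(w)^{-q/p}\int_{Q(w)}\abs{\Dc^{\vs'}g}^q(\Delta_\Omega^{q\vs}\circ\rho)V\,\dd\nu_D
\]
is bounded (resp.\ is bounded and vanishes at infinity) on $D$.
\end{cor}

For these spaces, \cite[Section 5]{CPToeplitz} provides a necessary condition and a different sufficient one. The case $\vs'=\mathbf 0$ describes the pointwise multipliers from $H^p(D)$ into the weighted Bergman spaces, which are studied in~\cite{BST} for some exponents.

\begin{proof}
One has $\norm{\Cc_{g,\vs'}f}=\norm f_{L^q(\mu)}$, with $\mu\coloneqq\abs{\Dc^{\vs'}g}^q(\Delta_\Omega^{q\vs}\circ\rho)V\cdot\nu_D$. Apply Theorem~\ref{teo:main}.
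\end{proof}

\section{Boundary Convergence}\label{sec:Fatou}

The classical Fatou theorems for $H^p(D)$ require $h$ to tend to $0$ inside a proper subcone of $\Omega$. For Poisson integrals, this restriction cannot be removed in general~\cite{SteinWeiss}. In this section we show that, for holomorphic functions, an arbitrarily small amount of smoothness removes it.

\begin{prop}
Take $p\in[p_D,\infty[$ and $f\in H^p(D)$. Assume that there is $\eps>0$ such that $\norm{f-f(\,\cdot+i\tau e_\Omega)}_{H^p}=O(\tau^\eps)$ for $\tau\to0^+$. Then, for almost every $(\zeta,x)\in\Nc$, the function $h\mapsto f_h(\zeta,x)$ extends continuously to $\overline\Omega$. In particular, it has a limit as $h\to0$ unrestrictedly in $\Omega$.
\end{prop}

\begin{proof}
For $k\ge1$, set
\[
g^{(k)}\coloneqq f-f(\,\cdot+i2^{-k}e_\Omega),\qquad M_k\coloneqq\sup_{h\in\overline\Omega}\abs[\big]{g^{(k)}_{h+2^{-k}e_\Omega}}.
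\]
We may assume that $\norm{g^{(k)}}_{H^p}\le\delta_k\coloneqq2^{-k\eps}$, and apply Theorem~\ref{teo:cover} to $g^{(k)}/\delta_k$. Suppose that $\rho(w')\in2^{-k}e_\Omega+\overline\Omega$ and $\abs{g^{(k)}(w')}>\delta_k$. By Lemma~\ref{lem:geom}, the corresponding $j$ and $w$ satisfy
\[
2^{-k(n+m)}\le V(w')\le CV(w)\le C2^{-j},
\]
so that $j\le Ck$. Since the base of $Q(w)$ has measure $CV(w)$, it follows that
\[
\int_{\{M_k>\delta_k\}}M_k^p\le C\delta_k^p\sum_{j\le Ck}2^{-j}\card(X_j)\le C\delta_k^pk^{\theta+1}.
\]
Therefore, $\sum_kM_k<\infty$ almost everywhere. At every point $(\zeta,x)$ where this holds, the continuous functions $h\mapsto f_{h+2^{-k}e_\Omega}(\zeta,x)$ converge uniformly on $\overline\Omega$, and their limit equals $f_h(\zeta,x)$ on $\Omega$.
\end{proof}

\end{document}
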